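# Compact Hyper-Kähler Geometry from Exact Solutions of the Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lee and Yang proposed that a Calabi–Yau manifold is a symplectic $U(1)$ instanton, that its quantization solves a zero-dimensional matrix model, and that the manifold can be recovered from the matrices. We prove this round trip for compact hyper-Kähler manifolds in every dimension. A hyper-Kähler metric on a manifold suitably covered by an abelian variety gives a symplectic instanton. From the cohomology class of this instanton we construct exact periodic solutions of the matrix model. Their coherent states are generically unique, and their Berry curvatures converge to the instanton, locally at the rate $k^{-1/2}$, where $1/k$ is the noncommutativity. It follows that every Ricci-flat Kähler metric on a K3 surface, or on a manifold of $K3^{[m]}$, generalized Kummer or O'Grady type, is a limit of geometries emergent from exact solutions.

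Keywords: Emergent gravity, Matrix model, Noncommutative instanton, Hyper-Kähler manifold

## 1 Introduction

If space is emergent, a curved metric must be readable from algebraic data that do not mention it. In the matrix model of [4] these data are Hermitian operators obeying

$$\sum_b[X^b,[X^a,X^b]]=0,\qquad a=1,\dots,2n. \tag{1.1}$$

A basic test is whether exact solutions of (1.1) can produce a compact Ricci-flat space that is not flat.

Lee and Yang [1] proposed a route to such solutions. They regard a Calabi–Yau manifold as a symplectic $U(1)$ instanton, quantize it to a noncommutative (NC) instanton, and return to the manifold in a commutative limit. Their first step rests on local classical arguments in complex dimensions two and three [2,3] and is conjectured in higher dimensions. The other two steps are argued formally in the noncommutativity parameter.

We carry out the whole journey in the form

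$$\begin{array}{ccc}
\text{Hyper-Kähler metric}&\longrightarrow&\text{Symplectic }U(1)\text{ instanton}\\
\uparrow&&\downarrow\\
\text{Coherent states}&\longleftarrow&\text{Exact NC instanton}
\end{array}\tag{1.2}$$

With $Z_j=X^{2j-1}+iX^{2j}$, an NC instanton is a solution of

$$[Z_j,Z_l]=0,\qquad \sum_j[Z_j^\dagger,Z_j]=\kappa\,\mathbf 1 . \tag{1.3}$$

These equations imply (1.1) by the Jacobi identity. We compactify on a torus $T=\mathbb C^n/\Lambda$ in the usual way [5], by requiring commuting unitaries $U_\lambda$ with

$$U_\lambda^{-1}X^aU_\lambda=X^a+\lambda^a,\qquad\lambda\in\Lambda . \tag{1.4}$$

A *coherent state* at $z\in\mathbb C^n$ is a vector $e_z$ with $Z_j^\dagger e_z=\bar z_je_z$ for all $j$. Where it is unique up to a factor and is chosen antiholomorphic in $z$, its Berry curvature $i\partial\bar\partial\log\|e_z\|^2$ depends on the operators alone.

Our main result uses the notion of a hyper-Kähler manifold *of torus type*, defined in section 2. Such a manifold comes with a rational map $\pi:T\dashrightarrow M$ of finite degree $d$ from an abelian variety. Examples are projective Kummer surfaces, their Hilbert schemes, and projective generalized Kummer varieties.

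**Theorem 1.** *Let $M$ be a compact irreducible hyper-Kähler manifold, and let $\Omega$ be any Ricci-flat Kähler form on it.*

*(i) Suppose $M$ is of torus type. There are a flat Kähler form $B$ on $T$ and exact solutions of (1.3) and (1.4), labelled by large integers $k$, whose coherent states are generically unique. If $k\mathcal F_k$ is their Berry curvature, then*

$$\frac1d\,\pi_*\big(2\mathcal F_k-B\big)\longrightarrow\Omega\qquad\text{in }L^1(M). \tag{1.5}$$

*(ii) Suppose $M$ is any K3 surface, or any manifold of type $K3^{[m]}$, $\mathrm{Kum}_m$, $OG6$ or $OG10$. Then $\Omega$ is an $L^1$ limit of forms as in (1.5). The complex torus can be held fixed while $B$, $\pi$ and $k$ vary.*

The list in (ii) contains all known deformation types.

Exact NC instantons on $\mathbb R^4$ were found by Nekrasov and Schwarz [6], and their Seiberg–Witten images were related to noncompact gravitational instantons in [3]. Bhattacharya and Kontsevich [7] discuss Nekrasov's conjectures on (1.3) in higher dimensions. Arnlind, Hoppe and Kontsevich [8] propose periodic solutions as quantizations of curves in abelian varieties. The idea that self-dual gravity is a large $N$ limit goes back to Park and Ward [9]. K3 metrics also arise on moduli spaces of equivariant instantons on a torus [10], whereas here the metric is read from the solutions themselves as their rank grows.

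The closest mathematical results are the quantization of the J-equation by balanced metrics [11] and the approximation of the Wess–Zumino–Witten equation by Hermitian Yang–Mills metrics [12]. Reading geometry from coherent states is the method of [13]. To our knowledge, no sequence of exact solutions of (1.1) has previously been shown to recover a compact nonflat Ricci-flat metric.

The three stages occupy one section each. Section 2 turns hyper-Kähler metrics into symplectic instantons. Section 3 constructs the exact solutions. Section 4 recovers the geometry from them, and section 5 discusses the scope of the result.

## 2 Hyper-Kähler Geometry and $U(1)$ Gauge Theory

Let $T=\mathbb C^n/\Lambda$ be an abelian variety with $n\ge2$, coordinates $z_j=y^{2j-1}+iy^{2j}$, and flat form $B=i\sum_j dz_j\wedge d\bar z_j$. A $U(1)$ field strength $F$ of type $(1,1)$ deforms $B$ to

$$\mathcal F=B+F=i\sum_{j,l}g_{jl}\,dz_j\wedge d\bar z_l .$$

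The symplectic field strength $f$ of [1] is defined by $\mathcal F^{-1}=\theta(B-f)\theta$ with $\theta=B^{-1}$, so its Hermitian matrix is $1-g^{-1}$. The instanton condition says that $f$ is traceless:

$$\operatorname{tr}g^{-1}=n. \tag{2.1}$$

This is Donaldson's J-equation [14].

The gauge field must be allowed to have singularities. By a *symplectic instanton* we mean a birational morphism $p:Y\to T$ from a projective manifold, together with a smooth closed semipositive $(1,1)$-form $\mathcal F$ on $Y$. We require that $\mathcal F$ be positive and satisfy (2.1) on a dense Zariski open set $U\subset T$ over which $p$ is an isomorphism. The instanton is *quantizable* if $[\mathcal F]$ lies in the real span $NS(Y)_{\mathbb R}$ of divisor classes. We write $B$ also for $p^*B$.

The Calabi–Yau metric cannot be $g$ itself. Indeed, $\operatorname{tr}g^{-1}=\sum_j|dz_j|_g^2$. If $g$ were Ricci-flat, Bochner's formula and (2.1) would make every $dz_j$ parallel, so $g$ would be flat. For $n=2$ it is known that $2g-1$ is Ricci-flat [14]. We use the same combination in all even dimensions.

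Let $M$ be an irreducible hyper-Kähler manifold of complex dimension $n=2m$. We say that it is *of torus type* if there are

- an abelian surface $A$ and a lattice $R$ of rank $m$,
- a finite group $\Gamma\subset GL(R)$ acting irreducibly on $R\otimes\mathbb C$,
- a dominant $\Gamma$-invariant rational map $\pi:T=A\otimes R\dashrightarrow M$.

This property is birationally invariant. Resolve $\pi$ by blowing up $T$, obtaining morphisms $p:Y\to T$ and $\pi:Y\to M$.

**Proposition 2.** *For every Ricci-flat Kähler form $\Omega$ on a manifold of torus type, there is a flat Kähler form $B$ on $T$ such that*

$$\mathcal F=\tfrac12\,(B+\pi^*\Omega) \tag{2.2}$$

*is a quantizable symplectic instanton.*

*Proof.* Let $q$ be a positive definite, integral, $\Gamma$-invariant form on $R$. By Schur's lemma it spans the invariant bilinear forms. Hence every invariant constant two-form on $T$ is $\alpha\otimes q$ for a constant two-form $\alpha$ on $A$.

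Normalize the holomorphic symplectic form $\sigma$ of $M$ so that its matrix in $\Omega$-unitary frames is unitary. This is possible because $\sigma$ and $\Omega$ form a hyper-Kähler structure. Holomorphic forms on $Y$ descend to $T$, so $\pi^*\sigma=\sigma_A\otimes q$ with $\sigma_A\neq0$ constant. Likewise $p_*[\pi^*\Omega]=[\alpha\otimes q]$ for a real constant $(1,1)$-form $\alpha$.

Let $\ell$ be a constant form representing an ample class on $A$, and put $\beta=t\ell-\alpha$. On the half-line of $t$ where $\beta>0$, the volume of $\beta$ takes every positive value. Choose $t$ so that $\sigma_A$ has a unitary matrix in $\beta$-unitary frames, and set $B=\beta\otimes q$. Then

$$p_*[\mathcal F]=\tfrac t2[\ell\otimes q]\in NS(T)_{\mathbb R}.$$

The kernel of $p_*$ on $H^2(Y,\mathbb R)$ is spanned by exceptional divisors, so $[\mathcal F]\in NS(Y)_{\mathbb R}$.

At a point where $p$ and $\pi$ are local isomorphisms, let $G$ and $s$ be the matrices of $\pi^*\Omega$ and $\pi^*\sigma$ in $B$-orthonormal coordinates. The matrix $s$ is unitary. The normalization of $\sigma$ gives $G=CC^\dagger$ and $s=CuC^T$ with $u$ unitary. Therefore

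$$G=s\,\bar G^{-1}s^\dagger ,$$

and the eigenvalues $\mu$ of $G$ are permuted by $\mu\mapsto1/\mu$. Since $g=(1+G)/2$,

$$\operatorname{tr}g^{-1}=\sum_\mu\Big(\frac1{1+\mu}+\frac1{1+\mu^{-1}}\Big)=n.\qquad\square$$

Let us find manifolds of torus type in each known deformation class. The Hilbert scheme $\mathrm{Km}(A)^{[m]}$ of a Kummer surface is one, with $R=\mathbb Z^m$ and $\Gamma$ the signed permutations. The generalized Kummer variety of $A$ is another, with $R$ the root lattice $A_m$ and $\Gamma=S_{m+1}$.

For the O'Grady types we use [15, Theorem 1.6]. Let $v=2w$ be a Mukai vector, where $w=(0,\xi,a)$ is primitive, $\xi$ is effective, $a\ne0$ and $w^2=2$. Take a $v$-generic polarization. On a K3 surface the moduli space $M_v$ has a resolution of type $OG10$. On an abelian surface its Albanese fibre has a resolution of type $OG6$.

Take $A$ to be a very general principally polarized surface, with symmetric theta divisor $\vartheta$. Then $|2\vartheta|$ embeds $A/\pm1$ as a nodal quartic $Q\subset\mathbb P^3$.

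*Type $OG6$.* Three general points $x_i\in Q$ lie on a unique plane section $D$, of genus three. Its preimage $C\in|2\vartheta|$ is an unramified double cover, of genus five. The pullback of $\mathcal O_D(x_1+x_2+x_3)$ to $C$ is a stable sheaf on $A$ with Mukai vector $2(0,\vartheta,1)$.

The resulting map $\mathrm{Km}(A)^{[3]}\dashrightarrow M_v$ is generically finite, because $D^{(3)}\to\mathrm{Pic}^3D$ is birational and pullback to $C$ is finite. Its source is simply connected, so its image lies in one Albanese fibre. That fibre has dimension six and is therefore dominated. This is a form of the double cover in [16].

*Type $OG10$.* Projection from a node of $Q$ gives a morphism $\mathrm{Km}(A)\to\mathbb P^2$ of degree two. Let $H$ be the pullback of a line, so $H^2=2$. Five general points $x_i$ lie on the preimage $C\in|2H|$ of a unique conic, and $C$ is smooth of genus five. The sheaf $\mathcal O_C(2\sum x_i)$ has Mukai vector $2(0,H,3)$.

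The map $C^{(5)}\to\mathrm{Pic}^5C$ is birational and doubling is finite. Hence $\mathrm{Km}(A)^{[5]}$ dominates the ten-dimensional $M_v$.

**Proposition 3.** *Every Ricci-flat Kähler form on a manifold $M'$ of a type listed in Theorem 1(ii) is a smooth limit of Ricci-flat Kähler forms on small deformations $M_j$ of torus type, all with the same torus $T$.*

*Proof.* Let $M$ be the example above in the class of $M'$, with $A$ very general. The period planes of principally polarized surfaces form an open set of positive planes in a space of signature $(2,3)$. Those containing a given nonzero vector have measure zero. So the plane spanned by $\operatorname{Re}\sigma_A$ and $\operatorname{Im}\sigma_A$ contains no nonzero rational class.

The map $p_*\pi^*$ is defined over $\mathbb Q$ and takes $\sigma$ to $\sigma_A\otimes q$. Thus the period plane of $M$ contains no nonzero rational class either. For such a plane, and $b_2\ge5$, the monodromy orbit is dense in the period domain [17, Theorem 2.5]. The condition on $b_2$ holds for all the listed types.

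By local Torelli, points of this orbit are periods of deformations $M_j\to M'$. The global Torelli theorem says that marked manifolds in one component with equal periods are bimeromorphic [18]. Hence each $M_j$ is bimeromorphic to $M$ and is of torus type. Finally, a Kähler class extends to small deformations, and its Ricci-flat representative varies smoothly by the implicit function theorem. $\square$

## 3 Quantization and Exact Noncommutative Instantons

Fix any quantizable symplectic instanton $(Y,\mathcal F)$, in any dimension $n\geq2$. Choose line bundles $L_k$ on $Y$ with

$$c_1(L_k)=\frac{k}{2\pi}[\mathcal F]+O(1),\qquad L_k\otimes K_Y^{-1}\ \text{ample}. \tag{3.1}$$

To obtain them, approximate the nef class $k[\mathcal F]/2\pi$ within bounded distance by an integral divisor class, and add a fixed sufficiently ample class. This is the only place where $\mathcal F$ enters the construction.

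Let $\widehat T=\mathbb R^{2n}/\Lambda^*$ be the dual torus, where $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$. Give it the coordinates $\zeta_j=\xi_{2j-1}+i\xi_{2j}$, the standard flat metric, and the invariant measure $d\xi$ of total mass one.

On $\widetilde Y=Y\times_T\mathbb C^n$, let $(E_k)_\xi$ be the space of holomorphic sections of $L_k$ satisfying

$$s(x+\lambda)=e^{-i\xi\cdot\lambda}s(x).$$

By Kodaira vanishing these spaces form a holomorphic bundle $E_k$ on $\widehat T$, the Fourier–Mukai transform [19] of $p_*L_k$. It is the direct image of $L_k$ twisted by the Poincaré bundle, whose connection is $d+i\,y\cdot d\xi$. Its Dolbeault operator is therefore

$$\bar\partial_j=\frac{\partial}{\partial\bar\zeta_j}+\frac i2\,z_j. \tag{3.2}$$

For a torsion-free sheaf $S$ on $\widehat T$ with $c_1(S)=\sum_{a<b}c_{ab}\,d\xi_a\wedge d\xi_b$, define

$$\kappa(S)=-\frac{4\pi}{\operatorname{rk}S}\sum_jc_{2j-1,2j}.$$

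This is a fixed negative multiple of the slope.

The Poincaré bundle has first Chern class $\frac1{2\pi}\sum_a d\xi_a\wedge dy^a$. Let $\gamma_k$ be the $(n-1,n-1)$ part of $\operatorname{ch}(L_k)\operatorname{td}(Y)$. Grothendieck–Riemann–Roch gives

$$c_{ab}(E_k)=-\frac1{4\pi^2}\int_Ydy^a\wedge dy^b\wedge\gamma_k ,\qquad
\operatorname{rk}E_k=\Big(\frac k{2\pi}\Big)^n\int_Y\frac{\mathcal F^n}{n!}+O(k^{n-1}). \tag{3.3}$$

Equation (2.1) says that $B\wedge\mathcal F^{n-1}=\mathcal F^n$. Consequently

$$\kappa(E_k)=\frac{\int_YB\wedge\gamma_k}{2\pi\operatorname{rk}E_k}=\frac nk+O(k^{-2}).$$

We do not need $E_k$ to be stable. Among its nonzero subsheaves of maximal slope, take one of minimal rank and saturate it. The result $S_k$ is stable and reflexive. Write $N_k$ for its rank. Then

$$\kappa_k:=\kappa(S_k)\le\frac nk+O(k^{-2}). \tag{3.4}$$

The sheaf $S_k$ is locally free on an open set $\widehat T^\circ$ whose complement has complex codimension at least three. In particular $\widehat T^\circ=\widehat T$ when $n=2$.

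We now apply the theorems of Bando and Siu [20, Theorems 2 and 3]. A stable reflexive sheaf on a compact Kähler manifold has a smooth Hermitian–Einstein metric $h$ on its locally free locus. The curvature is square integrable, and the Einstein constant is fixed by the slope. Local holomorphic sections of the sheaf and of its dual are locally bounded in this metric, including near the singular set.

Let $\nabla$ be the Chern connection of $h$. On $\mathcal H=L^2(\widehat T^\circ,S_k)$, with inner product antilinear in the first entry, define

$$X^a=-i\nabla_a,\qquad U_\lambda=e^{i\lambda\cdot\xi}. \tag{3.5}$$

These operators preserve $C_c^\infty(\widehat T^\circ,S_k)$ and satisfy (1.4). We have $Z_j=-2i\bar\partial_j$, so the $Z_j$ commute. Also

$$\sum_j[Z_j^\dagger,Z_j]=-2i\sum_j[\nabla_{2j-1},\nabla_{2j}]=\kappa_k$$

by the Hermitian–Einstein equation. Thus **(3.5) solves (1.1), (1.3) and (1.4) exactly.**

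Let us identify its coherent states. Let $W$ be the closure of $C_c^\infty$ in the joint graph norm of the $X^a$. Coherent states are always required to lie in $W$. For $z\in\mathbb C^n$ put $D_j=Z_j-z_j$. Equation (1.3) gives, for $s\in W$,

$$\sum_j\|D_js\|^2=\sum_j\|D_j^\dagger s\|^2+\kappa_k\|s\|^2, \tag{3.6}$$

$$\sum_a\|(X^a-y^a)s\|^2=\sum_j\|D_j^\dagger s\|^2+\frac{\kappa_k}2\|s\|^2. \tag{3.7}$$

The equations $D_j^\dagger v=0$ say that $h(v,\cdot)$ is a holomorphic section of $S_k^\vee\otimes P_z$, where $P_z$ is the flat line bundle on $\widehat T$ determined by $z$. Such a section extends over $\widehat T$ by reflexivity, so it is bounded.

It also lies in $W$. To see this, take cutoffs $\eta_\epsilon\to1$ that vanish near the singular set and have $\|d\eta_\epsilon\|_{L^2}\to0$. They exist because that set has real codimension greater than two. Equation (3.7) shows that $\eta_\epsilon v$ is Cauchy in $W$. Hence the space of coherent states at $z$ is conjugate to

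$$H^0(\widehat T,S_k^\vee\otimes P_z). \tag{3.8}$$

For $x\in\widetilde Y$, evaluation at $x$ in a local frame of $L_k$ is a smooth section of $E_k^\vee$. Its restriction to $S_k$ is bounded in $h$, locally uniformly in $x$. It therefore defines a vector $e_x\in\mathcal H$, antiholomorphic in $x$, by

$$\langle e_x,s\rangle=\int_{\widehat T}s_\xi(x)\,d\xi .$$

The derivative term in (3.2) integrates to zero. Thus

$$\langle e_x,Z_js\rangle=z_j(x)\langle e_x,s\rangle , \tag{3.9}$$

so $e_x$ is coherent. Moreover $e_{x+\lambda}=U_\lambda e_x$.

The function $b=\|e_x\|^2$ is not identically zero, and $\log b$ is plurisubharmonic. It defines a singular metric on $L_k$. Hence $\frac ik\partial\bar\partial\log b$ is a closed positive current on $Y$, in the class $[\mathcal F]+O(1/k)$.

Let $\mathcal F_k$ be its smooth part, defined off the proper analytic set $\{b=0\}$, and let $g_k$ be its matrix on $U$. Dropping the singular part can only reduce its pairing with a semipositive form. For each fixed smooth, closed, semipositive $(n-1,n-1)$-form $\Xi$, we therefore have

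$$\int_Y\mathcal F_k\wedge\Xi\le\int_Y\mathcal F\wedge\Xi+O(1/k). \tag{3.10}$$

## 4 Matrix Model and Emergent Geometry

We now recover the instanton from the operators. On $U\setminus\{b=0\}$, set

$$u_z=\frac{e_z}{\|e_z\|},\qquad (\Theta_k)_{jl}=\langle u_z,[Z_j^\dagger,Z_l]u_z\rangle .$$

Below, $dz$ denotes Lebesgue measure, $|\cdot|$ is the Hilbert–Schmidt norm on matrices, and constants do not depend on $k$.

**Theorem 4.** *For every quantizable symplectic instanton, the solutions (3.5) have the following properties as $k\to\infty$.*

*(a) $\mathcal F_k\to\mathcal F$ in $L^1(Y)$. On each compact $K\subset U$, $\int_K|g_k-g|\,dz=O(k^{-1/2})$.*

*(b) The commutators recover the Poisson tensor: $\int_U|k\Theta_k-g^{-1}|^2\,\mathcal F^n=O(1/k)$. Also $k\kappa_k=n+O(1/k)$.*

*(c) The number of states per unit cell is $N_k=(1+o(1))(k/2\pi)^n\int_Y\mathcal F^n/n!$.*

*(d) For large $k$, the coherent state at $z$ is unique up to a factor for all $z$ outside a proper analytic subset of $T$.*

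The proof has five steps.

**Step 1: an exact uncertainty relation.** At a point $z$ with $b(z)\neq0$, put

$$p_j=D_ju_z,\qquad w_l=b^{-1/2}\big(1-|u_z\rangle\langle u_z|\big)\frac{\partial e_z}{\partial\bar z_l}.$$

Direct differentiation gives $\langle w_j,w_l\rangle=k(g_k)_{jl}$. Since $D_j^\dagger u_z=0$, we have $\langle u_z,p_j\rangle=0$ and $\langle p_j,p_l\rangle=(\Theta_k)_{jl}$. Equation (3.6) gives $\operatorname{tr}\Theta_k=\kappa_k$.

By (3.9),

$$\langle e_{z'},D_je_z\rangle=(z'_j-z_j)\langle e_{z'},e_z\rangle .$$

Differentiating in $z_l'$ at $z'=z$ yields $\langle w_l,p_j\rangle=\delta_{lj}$. In particular the $w_l$ are independent, so $g_k>0$. Orthogonal projection onto their span gives

$$p_j=\frac1k\sum_lw_l\,(g_k^{-1})_{lj}+r_j,\qquad r_j\perp w_1,\dots,w_n. \tag{4.1}$$

Write $|r|^2=\sum_j\|r_j\|^2$. Taking inner products in (4.1), we obtain

$$k(\Theta_k)_{jl}=(g_k^{-1})_{jl}+k\langle r_j,r_l\rangle,\qquad
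\operatorname{tr}g_k^{-1}+k|r|^2=k\kappa_k . \tag{4.2}$$

This is the argument of the quantum Cramér–Rao inequality [21]. Here it says that the Berry curvature of an exact solution is a subsolution of (2.1), up to the error in (3.4). In particular, $|g_k^{-1}|$ and $k|r|^2$ are uniformly bounded.

**Step 2: topology forces near equality.** Consider the smooth closed form

$$\Xi=n^2\mathcal F^{n-1}-n(n-1)\,B\wedge\mathcal F^{n-2},$$

which is familiar from the J-equation [14]. For a $(1,1)$-form $\varphi$ with matrix $\phi$, diagonalizing $g$ and using (2.1) gives

$$\varphi\wedge\Xi=\operatorname{tr}(g^{-2}\phi)\,\mathcal F^n .$$

So $\Xi$ is positive on $U$, and semipositive on $Y$ by continuity. With $V=\int_Y\mathcal F^n$, inequality (3.10) becomes

$$\int_U\operatorname{tr}(g^{-2}g_k)\,\mathcal F^n\le nV+O(1/k). \tag{4.3}$$

Define $\delta_k=g_k^{-1/2}-g_k^{1/2}g^{-1}$. Then

$$|\delta_k|^2=\operatorname{tr}g_k^{-1}-2n+\operatorname{tr}(g^{-2}g_k).$$

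Combining (4.2), (4.3) and (3.4) gives the central estimate

$$0\le\int_U\big(|\delta_k|^2+k|r|^2\big)\,\mathcal F^n\le(k\kappa_k-n)V+O(1/k)\le O(1/k). \tag{4.4}$$

This proves $k\kappa_k=n+O(1/k)$. The rest of (b) follows from (4.2), the uniform bounds of Step 1, and the identity

$$g_k^{-1}-g^{-1}=g_k^{-1/2}\delta_k.$$

Next, $g-g_k=g_k^{1/2}\delta_k\,g$. By (4.3), $\int_K\operatorname{tr}g_k\,dz$ is bounded on each compact $K\subset U$. Cauchy–Schwarz and (4.4) therefore give

$$\int_K\varepsilon_k\,dz=O(k^{-1/2}),\qquad \varepsilon_k:=|g_k-g|+\sqrt k\,|r|. \tag{4.5}$$

For global convergence, apply (3.10) to $\gamma^{n-1}$, where $\gamma$ is a Kähler form on $Y$. Subtracting the convergent integral over $K$ gives

$$\limsup_k\int_{Y\setminus K}\mathcal F_k\wedge\gamma^{n-1}\le\int_{Y\setminus K}\mathcal F\wedge\gamma^{n-1}.$$

The right side tends to zero as $K$ exhausts $U$. This proves (a).

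**Step 3: a Bessel inequality.** Let $\Pi_z$ be the projection onto all coherent states at $z$. We claim that

$$\int_{\mathbb C^n}\|\Pi_zs\|^2\,dz\le Ck^{-n}\|s\|^2\qquad(s\in\mathcal H). \tag{4.6}$$

Let $H_z$ be the Friedrichs extension of $\sum_a(X^a-y^a)^2$. By (3.7), coherent states are its eigenvectors with eigenvalue $\kappa_k/2$. Hence $\Pi_z\le e^{t\kappa_k/2}e^{-tH_z}$.

The Feynman–Kac formula holds for Hermitian connections on arbitrary, possibly incomplete, Riemannian manifolds [22]. It expresses the semigroup through parallel transport along Brownian paths, killed when they leave $\widehat T^\circ$. The dependence on $z$ is a phase, so

$$\langle s,e^{-tH_z}s\rangle=\mathbb E\big[e^{-iy\cdot\eta}\,\Psi\big].$$

Here the displacement $\eta\in\mathbb R^{2n}$ has density $(4\pi t)^{-n}e^{-|\eta|^2/4t}$. The random variable $\Psi$ is the integral over starting points of the pairing of $s$ with its parallel transport. It does not depend on $z$, and $|\Psi|\le\|s\|^2$ by unitarity and Cauchy–Schwarz. Consequently

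$$\int e^{-\epsilon|z|^2}\langle s,e^{-tH_z}s\rangle\,dz
\le\|s\|^2\,\mathbb E\big[(\pi/\epsilon)^ne^{-|\eta|^2/4\epsilon}\big]\le(\pi/t)^n\|s\|^2 .$$

Let $\epsilon\to0$ and take $t=k$. Since $k\kappa_k$ is bounded, (4.6) follows.

**Step 4: Gaussian overlaps.** Fix a compact $K\subset U$, lifted to a fundamental domain. For almost every $z\in K$, let $v_z$ be any unit coherent state at $z$, chosen measurably. Put

$$f_z(z')=|\langle u_{z'},v_z\rangle|^2,\qquad g_z(a)=\sum_{l,j}g_{lj}(z)a_l\bar a_j .$$

We claim that, uniformly in the choice of $v_z$,

$$k^n\int_Kdz\int_{\mathbb C^n}dz'\,\Big|f_z(z')-f_z(z)\,e^{-kg_z(z'-z)}\Big|\longrightarrow0. \tag{4.7}$$

First, $(z_j'-z_j)\langle u_{z'},v_z\rangle=\langle u_{z'},(Z_j-z_j)v_z\rangle$. Equations (4.6) and (3.6) imply

$$k^n\int|z'-z|^2f_z(z')\,dz'\le C\kappa_k\le C'/k.$$

The region $|z'-z|>\varrho/\sqrt k$ therefore contributes $O(\varrho^{-2})$ to (4.7). The same bound holds for the Gaussian term.

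In the remaining region we differentiate in $z'$. Evaluating $w_l$ and $p_j$ at $z'$, we have

$$\frac{\partial f_z}{\partial z_l'}=\overline{\langle u_{z'},v_z\rangle}\,\langle w_l,v_z\rangle,\qquad
\langle p_j,v_z\rangle=(\bar z_j-\bar z_j')\langle u_{z'},v_z\rangle .$$

Substitute $w_l=k\sum_j(p_j-r_j)(g_k)_{jl}$ from (4.1). Because $\sqrt k|r|$ is bounded, $|g_k|\sqrt k|r|\le C\varepsilon_k$ near $K$. Hence

$$\Big|\frac{\partial f_z}{\partial z'_l}+k\sum_jg_{lj}(z')(\bar z_j'-\bar z_j)f_z\Big|\le C_\varrho\sqrt k\,\varepsilon_k(z').$$

For $|a|\le\varrho$, consider the segment $z_t=z+ta/\sqrt k$, $0\le t\le1$. For almost every $(z,a)$ it avoids $\{b=0\}$, which has real codimension at least two. Differentiating $e^{t^2g_z(a)}f_z(z_t)$ and integrating in $t$ gives

$$\big|f_z(z_1)-f_z(z)e^{-g_z(a)}\big|\le C_\varrho\Big(k^{-1/2}+\int_0^1\varepsilon_k(z_t)\,dt\Big).$$

By Fubini and (4.5), applied to a slightly larger compact set, the integral over $z\in K$ and $|a|\le\varrho$ is $O(k^{-1/2})$. Letting $k\to\infty$ and then $\varrho\to\infty$ proves (4.7).

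**Step 5: counting states.** For an endomorphism field $R$ of $S_k$, define the trace per unit cell by $\tau(R)=\int\operatorname{Tr}R(\xi)\,d\xi$. Thus $\tau(1)=N_k$. Put

$$\rho=(k/\pi)^n\det g,\qquad\text{so that}\qquad\int_U\rho\,dz=(k/2\pi)^nV/n!\,.$$

Given $\epsilon>0$, choose $\chi\in C_c(U)$ with $0\le\chi\le1$ and $\int(1-\chi)^2\rho\,dz\le\epsilon k^n$. This choice is independent of $k$. Define

$$R(\xi)=\int_T\chi\rho\;u_z(\xi)u_z(\xi)^\dagger\,dz .$$

Then $\tau(R)=\int\chi\rho\,dz$. Since $u_{z+\lambda}=U_\lambda u_z$, Parseval's identity on $\widehat T$ gives

$$\tau(R^2)=\int_Tdz\int_{\mathbb C^n}dz'\,(\chi\rho)(z)(\chi\rho)(z')\,|\langle u_{z'},u_z\rangle|^2 .$$

Use (4.7) with $v_z=u_z$. The Gaussian has integral $1/\rho(z)$, and $k^{-n}\chi\rho$ is uniformly continuous. Hence $\tau(R^2)=\int\chi^2\rho\,dz+o(k^n)$, and

$$0\le\tau\big((1-R)^2\big)=N_k-\int\rho\,dz+\int(1-\chi)^2\rho\,dz+o(k^n). \tag{4.8}$$

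On the other hand, (3.3) gives $N_k\le\operatorname{rk}E_k=\int\rho\,dz+O(k^{n-1})$. Since $\epsilon$ is arbitrary, (c) follows. We also obtain an approximate resolution of the identity:

$$\tau\big((1-R)^2\big)\le(\epsilon+o(1))\,k^n. \tag{4.9}$$

By (3.8) and semicontinuity, the points with at least two independent coherent states form an analytic subset of $T$. Suppose that this subset is all of $T$ for infinitely many $k$. Fix a closed ball $K\subset U$, choose unit coherent states $v_z\perp u_z$ measurably on it, and set

$$R'(\xi)=k^n\int_Kv_z(\xi)v_z(\xi)^\dagger\,dz .$$

Apply Parseval's identity as before. Equation (4.6) gives $\tau(R'^2)\le Ck^n$, with $C$ independent of $\chi$. Equation (4.7), now with $f_z(z)=0$, gives $\tau(R'R)=o(k^n)$. By Cauchy–Schwarz and (4.9),

$$k^n\operatorname{vol}K=\tau\big(R'(1-R)\big)+\tau(R'R)\le\big(\sqrt{C\epsilon}+o(1)\big)k^n .$$

This is impossible for small $\epsilon$. Thus (d) holds, and Theorem 4 is proved. $\square$

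We can now close the diagram (1.2).

*Proof of Theorem 1.* Apply Theorem 4 to the instanton (2.2). By (d), $k\mathcal F_k$ is almost everywhere the Berry curvature determined by the operators. By (a), $2\mathcal F_k-B\to\pi^*\Omega$ in $L^1(Y)$. Pushforward by the generically finite morphism $\pi$ is continuous in $L^1$, and $\pi_*\pi^*\Omega=d\,\Omega$, where $d$ is the degree. This proves (i).

For (ii), take the forms $\Omega_j\to\Omega$ of Proposition 3, on the same underlying smooth manifold. For each $j$, choose $k$ so large that the error in (1.5) is below $1/j$. $\square$

For $n=2$, our reconstruction agrees with the emergent metric of [1]. There the frame consists of the Hamiltonian vector fields of the coordinates, and the conformal factor is fixed by the volume form they preserve. The frame metric is $g^2$, its volume density is $(\det g)^2$, and the preserved density is $\det g$. Up to a constant, their prescription therefore gives $g^2/\det g$.

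In two dimensions (2.1) reads $\operatorname{tr}g=2\det g$. The Cayley–Hamilton theorem then gives

$$\frac{g^2}{\det g}=2g-1=G .$$

By Theorem 4(b), the same prescription applied to the commutator expectations $k\Theta_k$ converges in measure to the pulled-back K3 metric.

## 5 Discussion

The Ricci-flat metric is an output of this construction. The inputs are a flat torus, a blow-up of it, a sequence of line bundles and their maximal-slope stable subsheaves. The matrix equations are solved exactly at each $k$, and Yau's metric appears only in the limit. For a Kummer surface the solutions are smooth $U(N_k)$ Hermitian Yang–Mills connections on a flat four-torus, with $N_k$ of order $k^2$.

No perturbation expansion is involved. The identity (4.2) bounds the emergent geometry on one side at every $k$, and the cohomological inequality (4.3) leaves only $O(1/k)$ of room on the other. This is why the proof needs neither the stability of $E_k$ nor estimates near the exceptional divisors.

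The result has definite limits. Theorem 4 holds in every dimension $n\ge2$, but Proposition 2 uses the pairing of eigenvalues supplied by a holomorphic symplectic form. We do not obtain Calabi–Yau metrics with holonomy $SU(n)$ for $n\ge3$, and section 2 shows that these cannot be the instanton metric $g$ itself.

For $n\ge3$ the connections may be singular in complex codimension three, although the matrix equations hold on a dense invariant domain. Convergence is proved in integral norms, and for a general complex structure it requires the two limits in Theorem 1(ii). Finally, quantization here has the meaning it has in [1], namely the noncommutativity of the coordinates. We make no claim about the matrix path integral around these solutions.
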